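\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\title[Partition function zeros of spin glasses]{Partition function zeros of the Edwards--Anderson spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B44; Secondary 30C15, 82B20, 31A05}

\begin{document}

\begin{abstract}
Consider the Edwards--Anderson model on $\Z^d$, $d\ge2$, with i.i.d.\ couplings of finite variance and bounded density. We prove that its zeros in the complex temperature (Fisher zeros) and in the complex field (Lee--Yang zeros) have deterministic limiting distributions, which depend neither on the shape of the domain nor on the boundary condition. The support of each limit depends only on the support of the coupling law. It contains the real singularities of the homogeneous models that occur as rare regions, and for Gaussian couplings it is the whole complex plane. For any integrable coupling law, including the homogeneous and $\pm J$ models, we prove that a limit exists once a weak random field acts on the boundary. The proofs rest on a lower bound for random multi-affine polynomials, adapted from O'Rourke's work on repeated differentiation.
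\end{abstract}

\maketitle

\section{Introduction}

Since the work of Yang and Lee \cite{YL}, phase transitions have been studied through the complex zeros of the partition function. For a ferromagnet, the Lee--Yang theorem \cite{LY} places all zeros in the field variable on one line, and it follows that they have a limiting distribution. This argument is unavailable when the couplings take both signs or when the temperature is the complex variable. The terms of the partition function can then cancel, and it is not clear that the zeros have a thermodynamic limit at all.

This paper establishes the limit, and studies its support, for the Edwards--Anderson spin glass \cite{EA}. Let $d\ge2$ and let $\Lambda\subset\Z^d$ be finite. Write $E(\Lambda)$ for the set of nearest-neighbor edges inside $\Lambda$, and $\partial\Lambda$ for the set of sites of $\Lambda$ with a neighbor outside $\Lambda$. For $\sigma\in\{\pm1\}^\Lambda$ and $e=\{x,y\}$, put $\sigma_e=\sigma_x\sigma_y$. A \emph{boundary condition} is a deterministic set $F$ of at most $2d|\partial\Lambda|$ extra edges, each equipped with a $\pm1$-valued function $\sigma_e$ of the spins in $\partial\Lambda$. This covers free, fixed, periodic and antiperiodic boundary conditions, and mixtures of them. Given independent couplings $J_e$ with common law $\nu$ on $\R$, define
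\begin{equation}\label{def:Z}
 Z_\Lambda^F(\beta,h)=\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Big(\beta\sum_{e\in E(\Lambda)\cup F}J_e\sigma_e+h\sum_{x\in\Lambda}\sigma_x\Big),\qquad(\beta,h)\in\C^2.
\end{equation}
When $F=\emptyset$ we write $Z_\Lambda$. We call $\nu$ \emph{regular} if
\begin{equation}\label{eq:reg}
 \int s^2\,d\nu(s)<\infty\qquad\text{and}\qquad\sup_{x\in\R}\int_{|s-x|<1}\log^2|s-x|\,d\nu(s)<\infty.
\end{equation}
Every law with finite variance and bounded density is regular.

By a \emph{plane} we mean either a \emph{Fisher plane} $\C\times\{h\}$ with $h\in\R$, or a \emph{Lee--Yang plane} $\{\beta\}\times\C$ with $\beta\in\R\setminus\{0\}$. We identify each plane with $\C$. Let $(\Lambda_n)$ be a van Hove sequence, meaning that $|\partial\Lambda_n|/|\Lambda_n|\to0$, and let $F_n$ be any boundary conditions. Set
\[
 L_n=\frac1{|\Lambda_n|}\log|Z_{\Lambda_n}^{F_n}|,\qquad \mu_n=\frac1{|\Lambda_n|}\sum_{\zeta}\delta_\zeta,
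\]
where $\zeta$ runs over the zeros of $Z_{\Lambda_n}^{F_n}$ in a given plane, counted with multiplicity. Our first main result gives the thermodynamic limit.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $\nu$ be regular. There is a plurisubharmonic function $P_\nu$ on $\C^2$, depending only on $d$ and $\nu$, such that the following hold for every van Hove sequence and all boundary conditions.
\begin{enumerate}
\item $L_n\to P_\nu$ in probability in $L^2_{\rm loc}(\C^2)$, and also in $L^2_{\rm loc}$ of each plane.
\item On each plane, $\mu_n$ converges vaguely in probability to $\mu_\nu=\frac1{2\pi}\Delta P_\nu$.
\end{enumerate}
Both limits hold almost surely if $\sum_n|\Lambda_n|^{-1}<\infty$. If $\Lambda_n$ is the cube of side $n$, then the expected squared $L^2$-distance between $L_n$ and $P_\nu$ on any compact subset of $\C^2$, or of a plane, is $O(n^{-2})$.
\end{theorem}

The function $P_\nu$ is the growth rate of the modulus of the partition function, maximized over fixed boundary spins; see \eqref{def:P}. That formula defines $P_\nu$, and hence $\mu_\nu$, for every law $\nu$ with finite mean. Our second main result locates the limiting zeros.

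\begin{theorem}[Description of the limit]\label{thm:support}
Let $d\ge2$, let $\nu$ be regular, and fix a plane.
\begin{enumerate}
\item If $\nu'$ is any law with finite mean and $\supp\nu'\subset\supp\nu$, then $\supp\mu_{\nu'}\subset\supp\mu_\nu$. In particular, for regular laws, $\supp\mu_\nu$ depends only on $\supp\nu$.
\item If $0\in\supp\nu$, then $\supp\mu_\nu$ is the closure of the set of zeros of all $Z_Q$, where $Q$ ranges over cubes and the couplings range over $\supp\nu$.
\item If $\supp\nu=\R$, then $\supp\mu_\nu=\C$.
\end{enumerate}
\end{theorem}

For laws that are not regular, the limit $\mu_\nu$ is attained after a perturbation of the boundary alone.

\begin{theorem}[Arbitrary couplings]\label{thm:boundary}
Let $\nu$ have finite mean, and let $\Lambda_n=\{1,\dots,n\}^d$. Let $b_x$, $x\in\Z^d$, be i.i.d.\ with a regular law and independent of the couplings, and let $\eps_n\in(0,1]$ satisfy $\log(1/\eps_n)=o(n)$. Define $\widetilde Z_n$ by adding $\eps_n\sum_{x\in\partial\Lambda_n}b_x\sigma_x$ to the exponent in $Z_{\Lambda_n}$. Then $n^{-d}\log|\widetilde Z_n|\to P_\nu$ in probability in $L^1_{\rm loc}(\C^2)$ and in $L^1_{\rm loc}$ of each plane. On each plane, the zero counting measure of $\widetilde Z_n$, divided by $n^d$, converges vaguely in probability to $\mu_\nu$.
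\end{theorem}

We comment on the hypotheses before giving examples. Theorem \ref{thm:main} is false for $d=1$. At $h=0$, a chain has partition function $2^n\prod_e\cosh\beta J_e$, while a ring has $2^n(\prod_e\cosh\beta J_e+\prod_e\sinh\beta J_e)$. The growth rates differ when $\nu$ is concentrated near $1$ and $\beta$ is near $i\pi/2$. Our proof uses $d\ge2$ because the boundary of a cube is then connected.

We do not prove convergence for the homogeneous or $\pm J$ models with unperturbed boundary conditions. For those we show only that $P_\nu$ is an asymptotic upper bound for $L_n$ (Proposition \ref{prop:P}).

The standard example is the Gaussian spin glass. By Theorems \ref{thm:main} and \ref{thm:support}, its Fisher zeros and its Lee--Yang zeros converge almost surely along cubes and tori, and every open disk contains a number of zeros proportional to the volume. In particular, the zeros do not condense onto curves.

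A second family of examples comes from taking $\nu'$ to be a point mass. Let $\beta_c$ be the critical inverse temperature of the Ising ferromagnet on $\Z^d$ with unit couplings.

\begin{corollary}[Griffiths zeros]\label{cor:griffiths}
Let $\nu$ be regular and let $J_*\in\supp\nu$ be positive. For every $\beta>\beta_c/J_*$, the point $h=0$ lies in the support of $\mu_\nu$ on $\{\beta\}\times\C$. If $d=2$, the point $\beta_c/J_*$ lies in the support of $\mu_\nu$ on $\C\times\{0\}$.
\end{corollary}

For instance, if $\nu$ is uniform on $[-1,1]$, the limiting Lee--Yang zeros reach the real axis for all $\beta>\beta_c$, whether or not the spin glass is ordered. In two dimensions the limiting Fisher zeros reach every point of $[\beta_c,\infty)$. These are statements about zeros. We do not claim that the pressure, as a function of a real variable, fails to be analytic at these points.

\subsection{Background and related results}

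Zeros in the field were introduced in \cite{YL,LY}, and zeros in the temperature by Fisher \cite{Fi}. For real parameters, the existence of the quenched pressure of a short-range spin glass is classical; see, for example, \cite{Vu}. That theory depends on the positivity of the Boltzmann weights.

For complex parameters, limits are known in several special situations besides the Lee--Yang class and exactly solved models. On homogeneous strips, transfer matrices reduce the question to the theorem of Beraha, Kahane, and Weiss \cite{BKW}. Biskup, Borgs, Chayes, Kleinwaks, and Koteck\'y \cite{BBCKK} describe the zeros in regimes where a Pirogov--Sinai expansion is available. Bleher, Lyubich, and Roeder \cite{BLR} obtain a global limit in both variables for the diamond hierarchical lattice, and raise the corresponding existence question for the homogeneous model on $\Z^d$. Theorem \ref{thm:main} answers that question for the spin glass. Theorem \ref{thm:boundary} answers it for the homogeneous model with a random boundary field.

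Among disordered systems, complex temperature is well understood for models with a tree structure. Derrida \cite{De} found the zeros of the random energy model, and Kabluchko and Klimovsky \cite{KK} proved that they fill a two-dimensional region. Derrida, Evans, and Speer \cite{DES} treated polymers with complex weights on trees. For lattice spin glasses, densities of zeros have been computed numerically, mostly for $\pm J$ couplings, by Ozeki and Nishimori \cite{ON}, Bhanot and Lacki \cite{BL}, and Matsuda, Nishimori, and Hukushima \cite{MNH}. These computations show zeros spread over regions of the plane. We know of no earlier proof that the limiting distribution exists for a spin glass on $\Z^d$ with $d\ge2$.

Griffiths \cite{Gr} showed that rare regions of a diluted ferromagnet bring zeros to the real axis above the critical temperature. His proof uses the Lee--Yang theorem and clusters that are exactly disconnected from their surroundings. A Griffiths phase for spin glasses was proposed by Randeria, Sethna, and Palmer \cite{RSP}, and \cite{MNH} looks for it in the distribution of zeros. Corollary \ref{cor:griffiths} proves the accumulation of zeros in a setting where neither of Griffiths's ingredients is present. The statement of Theorem \ref{thm:support} is modeled on the support theorems of Kunz and Souillard \cite{KS} and Kotani \cite{Ko} for random Schr\"odinger operators.

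Our main tool comes from O'Rourke's study of high derivatives of random polynomials \cite[Section 3.4]{OR}. He bounds a multi-affine polynomial in independent uniform phases from below by its largest coefficient, and controls the fluctuations of its logarithm with the Efron--Stein inequality. The bound on the mean is of the type introduced by Mahler \cite{Ma}. Lemma \ref{lem:affine} below adapts this to the variables $e^{2\beta J_e}$. Related resampling estimates for log-determinants appear in the work of Han and Song \cite{HS}.

\subsection{Overview}

As in \cite{OR}, we prove a deterministic upper bound and a probabilistic lower bound, and show that they agree. The upper bound is the triangle inequality. After the spins on the boundaries of a family of cubes are fixed, each cube contributes at most its largest partition function $M_Q$ over fixed boundary spins.

For the lower bound, observe that the partition function is multi-affine in the variables $e^{2\beta J_e}$. The coefficients with respect to the edges of a connected set are partition functions in which the spins of that set are prescribed, up to a global flip. Applied to the boundary of a cube $Q$, the largest-coefficient bound therefore gives $\log|Z_Q|\approx\log M_Q$. The error is of surface order, since only the boundary couplings are used.

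The same estimate shows that deleting a cube from a large system changes $\log|Z|$ by $\log M_Q$, up to a surface term. Deleting a suitable rare cube thus lowers the expected number of zeros near a given point. This number cannot become negative, so it must have been proportional to the volume. This gives Theorem \ref{thm:support}.

Section \ref{sec:prelim} fixes notation and constructs $P_\nu$. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $x_+=\max\{x,0\}$ and $\log_-x=(-\log x)_+$. Constants $C$, and those implied by $O(\cdot)$, depend only on $d$ and the laws of the random variables unless stated otherwise. For a random variable $X$, we put $\|X\|_2=(\E|X|^2)^{1/2}$.

The symbol $\X$ denotes $\C^2$ or a plane, $\lambda$ is Lebesgue measure on $\X$, and $z=(\beta,h)$ is a point of $\X$. Define
\[
 \kappa_0(z)=1+|\beta|+|h|,\qquad
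 \kappa(z)=\kappa_0(z)+\log_-|\Re\beta|+\mathbf 1_{\{h\ne0\}}\log_-|\sinh2h|.
\]
For every choice of $\X$, the function $\kappa$ belongs to $L^2_{\rm loc}(\X)$. Since $|\sinh2h|\le2e^{|h|}|\cosh h|$, we also have $\big|\log|2\cosh h|\big|\le C\kappa$.

\subsection{Cubes and packings}
A \emph{cube} of side $\ell\ge3$ is a translate $Q$ of $Q_\ell=\{1,\dots,\ell\}^d$. Its \emph{core} is $Q^\circ=Q\setminus\partial Q$. For $\eta\in\{\pm1\}^{\partial Q}$, set
\[
 W_Q(\eta)=\sum_{\sigma:\,\sigma=\eta\text{ on }\partial Q}\exp\Big(\beta\sum_{e\cap Q^\circ\ne\emptyset}J_e\sigma_e+h\sum_{x\in Q^\circ}\sigma_x\Big),\qquad M_Q=\max_\eta|W_Q(\eta)|,
\]
where $\sigma$ ranges over $\{\pm1\}^Q$. At real $z$, Jensen's inequality gives $W_Q(\eta)\ge1$, because the exponent averages to zero over the spins in the core.

A \emph{packing} of $\Lambda$ is a family of $k\ge0$ disjoint cubes $Q^1,\dots,Q^k\subset\Lambda$ of the same side $\ell$. Its \emph{remainder} $r=|\Lambda|-k(\ell-2)^d$ is the number of sites outside the cores. Let $E_0$ consist of $F$ and the edges of $E(\Lambda)$ that meet no core. Since $\partial\Lambda$ is disjoint from the cores, $|E_0|\le3dr$.

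The \emph{standard packing} of $\Lambda_n$ consists of the cubes $Q_\ell+x$, $x\in\ell\Z^d$, that are contained in $\Lambda_n$. It leaves at most $\ell^d|\partial\Lambda_n|$ sites uncovered. Along a van Hove sequence, it therefore satisfies
\begin{equation}\label{eq:standard}
 \frac{k\ell^d}{|\Lambda_n|}\longrightarrow1,\qquad\limsup_{n\to\infty}\frac r{|\Lambda_n|}\le\frac{2d}\ell.
\end{equation}

\begin{lemma}\label{lem:upper}
For every packing and all couplings,
\[
 \log|Z_\Lambda^F|\le\sum_{j=1}^k\log M_{Q^j}+r(\log2+|h|)+|\beta|\sum_{e\in E_0}|J_e|.
\]
If $\Lambda$ is a cube and $F=\emptyset$, the same bound holds for $\log M_\Lambda$.
\end{lemma}
\begin{proof}
Fix the $r$ spins outside the cores. An edge meeting the core of $Q^j$ has both endpoints in $Q^j$, so the sum over the remaining spins factors into a product of terms $W_{Q^j}(\eta^j)$. Now apply the triangle inequality. The argument for $W_\Lambda(\eta)$ is identical.
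\end{proof}

\subsection{Logarithmic potentials}
We use the following standard facts; see \cite[Chapter 3]{Ho}. A subharmonic function on $\C$ that is not identically $-\infty$ is locally integrable, its Laplacian is a positive measure, and it is harmonic off the support of that measure. A sequence of subharmonic functions that is locally uniformly bounded above, and bounded below at one point, has a subsequence converging in $L^1_{\rm loc}$. Finally, if $g\not\equiv0$ is entire and $\varphi\in C_c^\infty(\C)$, then
\begin{equation}\label{eq:zeros}
 \sum_{\zeta:\,g(\zeta)=0}\varphi(\zeta)=\frac1{2\pi}\int\log|g|\,\Delta\varphi\,d\lambda.
\end{equation}
Partition functions are positive at real points, so \eqref{eq:zeros} applies to them on every plane. Hence $L^1_{\rm loc}$ convergence of their normalized logarithms implies vague convergence of their normalized zero measures.

\subsection{The limiting distribution}
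For a law $\nu$ with finite mean, define
\begin{equation}\label{def:P}
 m_\ell(z)=\ell^{-d}\,\E\log M_{Q_\ell}(z),\qquad P_\nu(z)=\lim_{\ell\to\infty}m_\ell(z).
\end{equation}

\begin{proposition}[Properties of $P_\nu$]\label{prop:P}
Let $\nu$ have finite mean and let $D\subset\X$ be compact.
\begin{enumerate}
\item The limit \eqref{def:P} exists in $[-\infty,\infty)$ for every $z\in\C^2$. It is plurisubharmonic, and at real points it equals the usual pressure $\lim_\ell\ell^{-d}\E\log Z_{Q_\ell}$.
\item $P_\nu\in L^1(D)$, and $m_\ell\to P_\nu$ in $L^1(D)$.
\item $\E\int_D(L_n-P_\nu)_+\,d\lambda\to0$ for every van Hove sequence and all boundary conditions.
\item $\E\int_D|n^{-d}\log M_{Q_n}-P_\nu|\,d\lambda\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:upper} with $k=0$ gives $m_\ell\le C\kappa_0$. With the standard packing of $Q_n$, it gives $\limsup_nm_n\le m_\ell+C\kappa_0/\ell$. So the limit exists, and
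\begin{equation}\label{eq:inf}
 P_\nu=\inf_\ell\,(m_\ell+C\kappa_0/\ell).
\end{equation}
Each $\log M_Q$ is a maximum of logarithms of moduli of entire functions, so it is plurisubharmonic. By Fatou's lemma, so is $m_\ell$. Then $P_\nu$ is upper semicontinuous by \eqref{eq:inf}, and Fatou's lemma passes the sub-mean value inequality to the limit. At real points all terms are positive, so $\log Z_Q$ and $\log M_Q$ differ by $O(\kappa_0\ell^{d-1})$ in mean. This proves (1).

Since $P_\nu\ge0$ at real points, it is not identically $-\infty$ on $\X$, and so it is locally integrable. As $P_\nu-C\kappa_0/\ell\le m_\ell\le C\kappa_0$, dominated convergence gives (2).

Let $Y_n$ be either $L_n$ or $n^{-d}\log M_{Q_n}$, and apply Lemma \ref{lem:upper} with the standard packing of side $\ell$. The functions $\log M_{Q^j}$ are i.i.d., and $\E|\log M_{Q^j}|$ belongs to $L^1(D)$. By the law of large numbers and dominated convergence, their sum divided by the volume tends to $m_\ell$ in $L^1(\Prob\otimes\lambda|_D)$. Using \eqref{eq:standard}, we obtain
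\[
 \limsup_{n\to\infty}\E\int_D(Y_n-P_\nu)_+\,d\lambda\le\int_D\big(|m_\ell-P_\nu|+C\kappa_0/\ell\big)\,d\lambda.
\]
Letting $\ell\to\infty$ proves (3). In the second case we also know from (2) that $\E\int_D(Y_n-P_\nu)\,d\lambda\to0$, and (4) follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

In Sections \ref{sec:main}--\ref{sec:affine}, the law $\nu$ is regular.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem follows from the next estimate, which is proved in Section \ref{sec:lemmas}.

\begin{lemma}[Mean and variance]\label{lem:mean}
Suppose $\kappa(z)<\infty$. For every $\Lambda$, $F$ and packing,
\begin{equation}\label{eq:mean}
 \big|\E\log|Z_\Lambda^F|-k\ell^dm_\ell\big|\le C\kappa r.
\end{equation}
Moreover, $\Var\log|Z_\Lambda^F|\le C\kappa^2|\Lambda|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $z$ with $\kappa(z)<\infty$. Taking $k=0$ in \eqref{eq:mean} gives $|\E L_n|\le C\kappa$. Taking $\Lambda=Q_n$, packed by itself, gives
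\begin{equation}\label{eq:cube}
 \big|n^{-d}\E\log|Z_{Q_n}^F|-m_n\big|\le C\kappa/n
\end{equation}
for every $F$. In particular, $|m_n|\le C\kappa$ and $|P_\nu|\le C\kappa$. With the standard packing, \eqref{eq:mean} and \eqref{eq:standard} give
\begin{equation}\label{eq:hove}
 \limsup_{n\to\infty}|\E L_n-m_\ell|\le C\kappa/\ell.
\end{equation}
Letting $\ell\to\infty$ shows that $\E L_n\to P_\nu$. Then \eqref{eq:hove} reads $|P_\nu-m_\ell|\le C\kappa/\ell$.

Let $D\subset\X$ be compact. Since $\kappa\in L^2(D)$, dominated convergence gives $\E L_n\to P_\nu$ in $L^2(D)$. The variance bound gives
\[
 \E\int_D|L_n-\E L_n|^2\,d\lambda\le\frac C{|\Lambda_n|}\int_D\kappa^2\,d\lambda.
\]
This proves convergence in probability, and almost sure convergence when the right-hand side is summable. The zero measures converge by \eqref{eq:zeros}. For cubes, \eqref{eq:cube} yields $|\E L_n-P_\nu|\le C\kappa/n$, and the stated rate follows because $d\ge2$.
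\end{proof}

\subsection{Proof of Theorem \ref{thm:support}}

The \emph{collar} of a cube $Q$ is the set $Q^+$ of sites whose $\ell^\infty$-distance from $Q$ is $1$, $2$ or $3$. Let $\mathcal F_Q$ be the $\sigma$-field generated by the couplings of all edges of $\Z^d$ outside $E(\partial Q\cup Q^+)$. Note that $M_Q$ is $\mathcal F_Q$-measurable. The following lemma is also proved in Section \ref{sec:lemmas}.

\begin{lemma}[Deleting a cube]\label{lem:delete}
Let $Q$ be a cube of side $\ell$ with $Q\cup Q^+\subset\Lambda$, and fix a plane. For any values of the couplings generating $\mathcal F_Q$, and almost every $z$ in the plane,
\[
 \Big|\E\big[\log|Z_\Lambda|-\log|Z_{\Lambda\setminus Q}|\,\big|\,\mathcal F_Q\big]-\log M_Q\Big|\le C\kappa\,\ell^{d-1}.
\]
\end{lemma}

Fix a plane and a nonnegative $\varphi\in C_c^\infty(\C)$. For a cube $Q$ and couplings $J$, define
\[
 \Phi_Q(J)=\frac1{2\pi}\int\log M_Q(z;J)\,\Delta\varphi(z)\,d\lambda(z).
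\]
This depends only on the couplings of edges that meet $Q^\circ$, and it is continuous in $J$. Indeed, if $J^i\to J$, then the subharmonic functions $\log M_Q(\cdot\,;J^i)$ converge pointwise, are locally uniformly bounded above, and are nonnegative at real points. By compactness they converge in $L^1_{\rm loc}$.

\begin{lemma}\label{lem:criterion}
Suppose there is $c>0$ such that, for arbitrarily large $\ell$, some couplings $J$ with values in $\supp\nu$ satisfy $\Phi_{Q_\ell}(J)\ge c\ell^d$. Then $\int\varphi\,d\mu_\nu>0$.
\end{lemma}
\begin{proof}
Let $N(\Lambda)\ge0$ be the sum of $\varphi$ over the zeros of $Z_\Lambda$. It is integrable by \eqref{eq:zeros} and Lemma \ref{lem:mean}. Integrating Lemma \ref{lem:delete} against $\Delta\varphi/2\pi$, we find a constant $C_\varphi$, independent of $\Lambda$ and $\ell$, such that
\begin{equation}\label{eq:drop}
 \E\big[N(\Lambda)-N(\Lambda\setminus Q)\,\big|\,\mathcal F_Q\big]\ge\Phi_Q-C_\varphi\ell^{d-1}.
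\end{equation}
Call a cube $Q$ of side $\ell$ \emph{rich} if $\Phi_Q>C_\varphi\ell^{d-1}+1$. By the hypothesis and the continuity of $\Phi_Q$, we can fix $\ell$ so that a cube is rich with probability $p>0$.

Choose $k=\lfloor n/(\ell+6)\rfloor^d$ cubes $Q^1,\dots,Q^k$ of side $\ell$ which, together with their collars, are disjoint and contained in $Q_n$. Let $\Lambda^{(j)}$ be obtained from $Q_n$ by deleting the rich cubes among $Q^1,\dots,Q^j$. Both $\Lambda^{(j-1)}$ and the event that $Q^j$ is rich are $\mathcal F_{Q^j}$-measurable. Hence \eqref{eq:drop} gives
\[
 \E\big[N(\Lambda^{(j-1)})-N(\Lambda^{(j)})\big]\ge p.
\]
Summing over $j$ and using $N(\Lambda^{(k)})\ge0$, we get $\E N(Q_n)\ge pk$. The proof of Theorem \ref{thm:main} shows that $n^{-d}\E N(Q_n)\to\int\varphi\,d\mu_\nu$. This limit is therefore at least $p(\ell+6)^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
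(1) Suppose $\int\varphi\,d\mu_{\nu'}>0$. By Proposition \ref{prop:P}(2), the mean of $\ell^{-d}\Phi_{Q_\ell}$ under couplings with law $\nu'$ tends to this integral. Since $\supp\nu'\subset\supp\nu$, Lemma \ref{lem:criterion} applies and gives $\int\varphi\,d\mu_\nu>0$. As $\varphi$ is arbitrary, (1) follows.

(2) Let $\mathcal Z$ be the closure in the statement. Almost surely, all zeros of all $Z_{Q_n}$ lie in $\mathcal Z$, so $\supp\mu_\nu\subset\mathcal Z$. Conversely, let $B$ be a cube of side $b$, let $J^0$ take values in $\supp\nu$, and suppose that $Z_B(\zeta;J^0)=0$ and $\varphi(\zeta)>0$. Place $k=\lfloor(\ell-2)/b\rfloor^d$ disjoint copies of $(B,J^0)$ in the core of $Q_\ell$, and set all other couplings to zero. Then
\[
 W_{Q_\ell}(\eta)=Z_B(\cdot\,;J^0)^k\,(2\cosh h)^{(\ell-2)^d-kb^d}\qquad\text{for every }\eta.
\]
By \eqref{eq:zeros}, $\Phi_{Q_\ell}\ge k\varphi(\zeta)$. Lemma \ref{lem:criterion} now shows that $\zeta\in\supp\mu_\nu$.

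(3) We show that $\mathcal Z=\C$. The partition function of any finite subgraph of $\Z^d$, with any real couplings, has all its zeros in $\mathcal Z$: embed the subgraph in a cube and set the other couplings to zero. By Hurwitz's theorem, $\mathcal Z$ also contains the zeros of any nonzero locally uniform limit of such functions, after multiplication by nonvanishing holomorphic factors. The symmetries $(\beta,J)\mapsto(-\beta,-J)$ and $(h,\sigma)\mapsto(-h,-\sigma)$ let us work in the right half-plane.

Consider first a Fisher plane. Take a cycle of even length $q\ge4$, and let $s,T>0$. Give one edge $e_0$ the coupling $T$ and the other edges the coupling $-(T+s/2)$. For each $\sigma$, the set $S$ of edges with $J_e\sigma_e<0$ has odd size. Each odd set $S$ arises from exactly two configurations, whose total spins we denote by $\pm M_S$. Thus the partition function equals
\[
 e^{\beta\sum_e|J_e|}\sum_{|S|\text{ odd}}2\cosh(hM_S)\prod_{e\in S}e^{-2\beta|J_e|},
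\]
and $M_{\{e_0\}}=0$. On $\{\Re\beta>0\}$, the sum multiplied by $e^{2\beta T}/2$ converges as $T\to\infty$ to
\[
 1+c_qe^{-\beta s},\qquad\text{where }c_q=\sum_{e\ne e_0}\cosh(hM_{\{e\}})\ge q-1.
\]
Hence $\mathcal Z$ contains $(\log c_q+(2j+1)\pi i)/s$ for all $j\in\Z$, $s>0$ and even $q\ge4$. Since $c_q\to\infty$, these points are dense in the right half-plane.

For a Lee--Yang plane, take a path with $a+b$ sites, and let $t,T>0$. Put $\beta J_e=-t$ on the edge that follows the first $a$ sites, and $\beta J_e=T$ on the others. As $T\to\infty$, the partition function times $e^{-T(a+b-2)}$ tends to
\[
 2e^{-t}\cosh((a+b)h)+2e^t\cosh((a-b)h).
\]
On $\{\Re h>0\}$, this function times $e^{-ah}$ tends to $2\cosh(bh-t)$ as $a\to\infty$. So $\mathcal Z$ contains $(t+(j+\frac12)\pi i)/b$ for all $t>0$, $j\in\Z$ and integers $b\ge1$. These points are again dense in the right half-plane.
\end{proof}

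\begin{proof}[Proof of Corollary \ref{cor:griffiths}]
Let $\nu'=\delta_{J_*}$. If a real point of a plane lies outside $\supp\mu_\nu$, then it lies outside $\supp\mu_{\nu'}$, so $P_{\nu'}$ is harmonic near it. By Proposition \ref{prop:P}(1), the pressure of the homogeneous ferromagnet is then real-analytic at that point along the real axis of the plane. However, this pressure is not differentiable in $h$ at $0$ when $\beta J_*>\beta_c$ \cite[Chapter 3]{FV}. When $d=2$ and $h=0$, it is not analytic in $\beta$ at $\beta_c/J_*$ \cite{On}.
\end{proof}

\subsection{A bound for multi-affine polynomials}\label{sec:affine}

A polynomial is \emph{multi-affine} if it has degree at most one in each variable. We write $\|f\|$ for the largest modulus of a coefficient of $f$.

\begin{lemma}\label{lem:affine}
Let $f\ne0$ be multi-affine in $N$ variables, let $J_1,\dots,J_N$ be i.i.d.\ with a regular law, and suppose $\Re\beta\ne0$. Put $u_j=e^{2\beta J_j}$ and $\gamma=1+|\beta|+\log_-|\Re\beta|$. Then $f(u)\neq0$ almost surely, and
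\[
 \big\|\log|f(u)|-\log\|f\|\,\big\|_2\le C\gamma N,\qquad\Var\log|f(u)|\le C\gamma^2N.
\]
\end{lemma}
\begin{proof}
We begin with one variable. Let $\max\{|a|,|b|\}=1$ and $u=e^{2\beta J}$. Clearly $|a+bu|\le2e^{2|\beta||J|}$. If $ab=0$, then $|a+bu|\ge e^{-2|\beta||J|}$. Otherwise, factor out $a$ if $|a|=1$, and factor out $bu$ if not. In both cases, for some real $c$ depending only on $a$ and $b$,
\[
 |a+bu|\ge e^{-2|\beta||J|}\,\big|1-e^{\pm2(\Re\beta)J+c}\big|.
\]
Since $|1-e^y|\ge\frac12\min\{1,|y|\}$ for real $y$, there is a nonrandom $x\in\R$ such that
\[
 \big|\log|a+bu|\big|\le\log2+2|\beta||J|+\log_-|\Re\beta|+\log_-|J-x|.
\]
By \eqref{eq:reg} and homogeneity, for every $(a,b)\ne(0,0)$,
\begin{equation}\label{eq:one}
 \big\|\log|a+bu|-\log\max\{|a|,|b|\}\big\|_2\le C\gamma.
\end{equation}

Now let $f_j$ be the polynomial in the last $N-j$ variables obtained by substituting $u_1,\dots,u_j$ into $f$. Each coefficient of $f_j$ has the form $a+bu_j$, where $a$ and $b$ are coefficients of $f_{j-1}$. Given $u_1,\dots,u_{j-1}$, choose such a pair with $\max\{|a|,|b|\}=\|f_{j-1}\|$. Then
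\[
 |a+bu_j|\le\|f_j\|\le2e^{2|\beta||J_j|}\|f_{j-1}\|.
\]
By induction and \eqref{eq:one}, $f_j\ne0$ almost surely, and $\log\|f_j\|-\log\|f_{j-1}\|$ has $L^2$-norm at most $C\gamma$. Summing over $j$ gives the first bound, because $\|f_N\|=|f(u)|$.

Conditionally on all variables except $u_j$, the variance of $\log|f(u)|$ is at most $C\gamma^2$ by \eqref{eq:one}. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance by the sum of the means of these conditional variances. This gives the second bound.
\end{proof}

We apply the lemma through the identity
\begin{equation}\label{eq:u}
 e^{\beta J_e\sigma_e}=e^{-\beta J_e}\,u_e^{(1+\sigma_e)/2},\qquad u_e=e^{2\beta J_e}.
\end{equation}
Its first consequence is that edges can be removed at a bounded cost each.

\begin{lemma}[Cutting]\label{lem:cut}
Suppose $\kappa(z)<\infty$ and $S\subset E(\Lambda)\cup F$. Fix the couplings outside $S$, and let $Z'$ be the value of $Z_\Lambda^F$ when $J_e=0$ for all $e\in S$. Averaging over the couplings in $S$, we have
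\[
 \E\log|Z_\Lambda^F|\ge\log|Z'|-C\kappa|S|.
\]
\end{lemma}
\begin{proof}
We may assume $Z'\ne0$. By \eqref{eq:u}, $Z_\Lambda^F=e^{-\beta\sum_{e\in S}J_e}f((u_e)_{e\in S})$, where $f$ is multi-affine and $f(1,\dots,1)=Z'$. Hence $\|f\|\ge2^{-|S|}|Z'|$, and Lemma \ref{lem:affine} applies.
\end{proof}

The second consequence is that summing over a connected set of spins is, up to a bounded cost per edge, the same as maximizing over them.

\begin{lemma}[Pinning]\label{lem:pin}
Suppose $\kappa(z)<\infty$. Let $K\subset\Z^d$ be finite and connected, with $|K|\ge2$. Let $W:\{\pm1\}^K\to\C$ be deterministic, not identically zero, and independent of the spin at some site $v\in K$. If $h=0$, assume also that $W(-\eta)=W(\eta)$. Then
\[
 Y=\sum_{\eta\in\{\pm1\}^K}W(\eta)\exp\Big(\beta\sum_{e\in E(K)}J_e\eta_e+h\sum_{x\in K}\eta_x\Big)
\]
satisfies $\big|\E\log|Y|-\log\max_\eta|W(\eta)|\big|\le C\kappa|K|$.
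\end{lemma}
\begin{proof}
By \eqref{eq:u}, $Y=e^{-\beta\sum_eJ_e}f(u)$ with $f$ multi-affine in at most $d|K|$ variables. Since $K$ is connected, the values $(\eta_e)_{e\in E(K)}$ determine $\eta$ up to a global sign. The nonzero coefficients of $f$ are therefore exactly the nonzero numbers among
\[
 c(\eta)=W(\eta)e^{h\sum_x\eta_x}+W(-\eta)e^{-h\sum_x\eta_x}.
\]
By Lemma \ref{lem:affine}, it suffices to show that $\log\|f\|=\log\max|W|+O(\kappa|K|)$. The upper bound is clear. So is the lower bound when $h=0$, since then $c=2W$.

Suppose $h\ne0$, and let $\eta$ maximize $|W|$. Let $\eta^\pm$ agree with $\eta$ off $v$, with $\eta^\pm_v=\pm1$. Put $s=\sum_{x\ne v}\eta_x$, $A=W(\eta)e^{hs}$ and $B=W(-\eta)e^{-hs}$. Then $c(\eta^\pm)=Ae^{\pm h}+Be^{\mp h}$, so
\[
 e^hc(\eta^+)-e^{-h}c(\eta^-)=2A\sinh2h.
\]
It follows that $\|f\|\ge e^{-|h||K|}\,|\sinh2h|\,\max|W|$, as required.
\end{proof}

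\subsection{Proofs of Lemmas \ref{lem:mean} and \ref{lem:delete}}\label{sec:lemmas}

Let $Q$ be a cube of side $\ell$. Since $d\ge2$, the set $\partial Q$ is connected, and a corner of $Q$ is not adjacent to the core. Thus $W_Q$ does not depend on the spin at a corner, and it is even when $h=0$. Lemma \ref{lem:pin} with $K=\partial Q$ and $W=W_Q$ has $Y=Z_Q$. It gives
\begin{equation}\label{eq:match}
 \E\big[\log|Z_Q|\,\big|\,\mathcal F_Q\big]=\log M_Q+O(\kappa\ell^{d-1})
\end{equation}
whenever $\kappa<\infty$ and $M_Q>0$. This is the point at which the upper and lower bounds meet.

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Apply \eqref{eq:u} to all edges, of which there are at most $3d|\Lambda|$. This writes $Z_\Lambda^F=e^{-\beta\sum_eJ_e}f(u)$ with $f(1,\dots,1)=(2\cosh h)^{|\Lambda|}\ne0$. By Lemma \ref{lem:affine}, $\log|Z_\Lambda^F|$ is square integrable and satisfies the variance bound. In particular, $Z_Q\ne0$, and hence $M_Q>0$, almost surely for each cube $Q$.

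Taking expectations in Lemma \ref{lem:upper} gives $\E\log|Z_\Lambda^F|\le k\ell^dm_\ell+C\kappa r$. For the reverse inequality, let $S=(E(\Lambda)\cup F)\setminus\bigcup_jE(Q^j)$. Then $S\subset E_0$, and cutting $S$ leaves
\[
 Z'=(2\cosh h)^{|\Lambda|-k\ell^d}\prod_{j=1}^kZ_{Q^j}.
\]
Lemma \ref{lem:cut} and \eqref{eq:match} give
\[
 \E\log|Z_\Lambda^F|\ge k\ell^dm_\ell-C\kappa\,(r+k\ell^{d-1}).
\]
Since $k\ell^{d-1}\le k|\partial Q_\ell|\le r$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:delete}]
Fix the couplings that generate $\mathcal F_Q$; below, $\E$ averages over the remaining ones. Put $O=\Lambda\setminus(Q\cup Q^+)$. For $\eta\in\{\pm1\}^{Q^+}$, define
\[
 W^{\rm out}(\eta)=\sum_{\sigma:\,\sigma=\eta\text{ on }Q^+}\exp\Big(\beta\sum_{e\in E(\Lambda),\,e\cap O\ne\emptyset}J_e\sigma_e+h\sum_{x\in O}\sigma_x\Big),
\]
where $\sigma$ ranges over $\{\pm1\}^{Q^+\cup O}$, and let $M^{\rm out}=\max_\eta|W^{\rm out}(\eta)|$. The functions $W_Q(\eta)$ and $W^{\rm out}(\eta)$ are entire and positive at real points. So for almost every $z$ in the plane, $M_Q$ and $M^{\rm out}$ are positive and $\kappa$ is finite. Fix such a $z$.

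The collar is connected and has $O(\ell^{d-1})$ sites. A site at distance $2$ from $Q$ has all its neighbors in the collar, so $W^{\rm out}$ does not depend on its spin. Also, $W^{\rm out}$ is even when $h=0$. Lemma \ref{lem:pin} with $K=Q^+$ gives
\begin{equation}\label{eq:out}
 \E\log|Z_{\Lambda\setminus Q}|=\log M^{\rm out}+O(\kappa\ell^{d-1}).
\end{equation}
Fixing the spins in $\partial Q\cup Q^+$ and using the triangle inequality, we find
\[
 \E\log|Z_\Lambda|\le\log M_Q+\log M^{\rm out}+C\kappa\ell^{d-1}.
\]
On the other hand, cutting the edges between $Q$ and $Q^+$ turns $Z_\Lambda$ into $Z_QZ_{\Lambda\setminus Q}$. By Lemma \ref{lem:cut}, \eqref{eq:match} and \eqref{eq:out},
\[
 \E\log|Z_\Lambda|\ge\log M_Q+\log M^{\rm out}-C\kappa\ell^{d-1}.
\]
Subtracting \eqref{eq:out} from the last two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}

Now $\nu$ is only assumed to have finite mean. Fix the couplings and a point $z$ with $M_{Q_n}(z)>0$; almost every $z\in\X$ has this property. With $u_x=e^{2\eps_nb_x}$, we have
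\[
 \widetilde Z_n=\exp\Big(-\eps_n\sum_{x\in\partial Q_n}b_x\Big)\,f\big((u_x)_{x\in\partial Q_n}\big),
\]
where $f$ is multi-affine. For $\eta\in\{\pm1\}^{\partial Q_n}$, the coefficient of $\prod_{x:\eta_x=1}u_x$ in $f$ is
\[
 W_{Q_n}(\eta)\exp\Big(\beta\sum_{e\in E(\partial Q_n)}J_e\eta_e+h\sum_{x\in\partial Q_n}\eta_x\Big).
\]
Thus $\log\|f\|$ differs from $\log M_{Q_n}$ by at most $|\beta|\sum_{e\in E(\partial Q_n)}|J_e|+|h||\partial Q_n|$. Apply Lemma \ref{lem:affine} to the variables $b_x$, with $\eps_n$ in place of $\beta$. Averaging over the couplings and integrating over a compact set $D\subset\X$, we obtain
\[
 \E\int_D\Big|\log|\widetilde Z_n|-\log M_{Q_n}\Big|\,d\lambda\le Cn^{d-1}\int_D\big(\kappa_0+\log(1/\eps_n)\big)\,d\lambda=o(n^d).
\]
The theorem now follows from Proposition \ref{prop:P}(4) and \eqref{eq:zeros}. \qed

\end{document}
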